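\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short passage from braces to pre-Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shalev and Smoktunowicz proved that if $A$ is a brace of cardinality $p^{n}$, for a prime $p>n+1$, then an explicit formula makes $A/ann(p^{2})$ a pre-Lie ring. We give a short, self-contained proof of their theorem, which requires only $p>n$. We show that $(ma)*b$ is a polynomial in $m$ when $m$ runs over the multiples of $p$, and that their product is, up to a scalar, its linear coefficient. The pre-Lie axioms then follow from two comparisons of coefficients.
\end{abstract}

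\section{Introduction}

Fix a prime $p$. In \cite{ShSm} Shalev and Smoktunowicz attached a pre-Lie ring to every brace $A$ of cardinality $p^{n}$ with $p>n+1$. Its additive group is $A/ann(p^{2})$, where $ann(p^{2})=\{a\in A: p^{2}a=0\}$, and no right nilpotency of $A$ is assumed.

Braces originate in Rump's work on the Yang-Baxter equation \cite{rump}. Over the real numbers one passes from a brace to a pre-Lie algebra by differentiating the action of the multiplicative group on the additive group \cite{Rump}; see also \cite{BGST}. For finite strongly nilpotent braces, Smoktunowicz \cite{formula, passage} found a substitute for the derivative, namely a weighted sum over the powers of a $(p-1)$-th root of unity. The product in \cite{ShSm} is obtained by taking this sum with the left argument in $pA$ and then dividing by $p$.

The proof in \cite{ShSm} expands $(a+b)*c$ in non-associative words and removes the unwanted words by means of triangular matrices. It also relies on earlier results about the ideals $p^{i}A$ and $ann(p^{i})$ and about regular $p$-groups. Smoktunowicz extended the construction along similar lines in \cite{nonLazard}. A different approach is due to Trappeniers \cite{Trap}, who obtained a bijection between braces and left nilpotent pre-Lie rings of cardinality $p^{n}$ for $n<p$, and who also interpreted Smoktunowicz's sum as a discrete differentiation. His bijection, which we do not reprove, involves no quotient. It rests on the Lazard correspondence, and hence on the Baker-Campbell-Hausdorff formula and its inverses.

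In this paper we prove the theorem of Shalev and Smoktunowicz (Theorem \ref{main}) directly from the brace axioms, using none of these tools. The main step is Proposition \ref{key}. It says, roughly, that if two polynomial curves in $A$ agree up to a given order, then so do their actions on $(A,+)$. Comparing $(ma)\circ(mb)$ with $m(a+b)$ then gives distributivity, and comparing it with $(mb)\circ(ma)$ gives the pre-Lie identity.

The last two comparisons are the classical computation for Lie groups. Proposition \ref{key} is proved by correcting a curve with successive factors $a^{\circ m^{l}}$. This device goes back to Lazard's typical sequences \cite{Lazard}, and similar corrections, with a fixed exponent, are used in \cite{nonLazard} to show that $pA$ is generated by $p$-th powers. Our contribution is the observation that, when the exponent is allowed to vary, this one induction yields the whole theorem.

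\section{Background information}

An abelian group with a bi-additive operation $\bullet$ is a {\em pre-Lie ring} if
\begin{equation}\label{prelie}
(x\bullet y-y\bullet x)\bullet z=x\bullet(y\bullet z)-y\bullet(x\bullet z)
\end{equation}
for all $x,y,z$. A {\em brace} consists of an abelian group $(A,+)$ and a group $(A,\circ)$ on the same set, related by $a\circ(b+c)+a=a\circ b+a\circ c$. Put
\[\lambda_{a}(b)=a\circ b-a,\qquad L_{a}=\lambda_{a}-1,\qquad a*b=L_{a}(b).\]
The axioms say that each $\lambda_{a}$ lies in the endomorphism ring $E$ of $(A,+)$, that $0$ is the identity of $(A,\circ)$, and that
\[a\circ b=a+\lambda_{a}(b),\qquad \lambda_{a\circ b}=\lambda_{a}\lambda_{b},\qquad \lambda_{0}=1.\]
We write $a^{\circ m}$ for the $m$-th power of $a$ in $(A,\circ)$.

{\em Throughout, $A$ is a brace of cardinality $p^{n}$ with $1\leq n<p$.} Thus $p^{n}$ annihilates $A$ and $E$, and in both groups we may divide by integers prime to $p$.

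Let $A^{1}=A$, and let $A^{i+1}$ be the additive subgroup generated by all $a*b$ with $a\in A$, $b\in A^{i}$. Then $A^{n+1}=0$ \cite{rump}. Indeed, in the finite $p$-group $G=(A,+)\rtimes_{\lambda}(A,\circ)$ we have $A^{i+1}=[A^{i},G]$, so the chain decreases strictly until it reaches $0$. In particular $L_{a}^{n}=0$ for all $a$.

Let $\gamma$ be a primitive root modulo $p^{p}$ and let $\xi=\gamma^{p^{p-1}}$. By Euler's theorem $\xi^{p-1}\equiv 1 \pmod{p^{p}}$. Since $\xi\equiv\gamma\pmod p$, the order of $\xi$ modulo $p$ is $p-1$. Only the residue of $\xi$ modulo $p^{p}$ will matter, so we take $\xi>0$.

\section{Two preliminary results}

The first result is a form of the binomial formula for powers in a brace \cite[Lemma 14]{note}; for its last assertion compare \cite{Bachiller}. For $a\in A$ define the polynomial
\[U_{a}(t)=1+\sum_{j=2}^{n}\frac{(t-1)(t-2)\cdots(t-j+1)}{j!}\,L_{a}^{j-1}.\]
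Its coefficients lie in $E$, because $n<p$.

\begin{lemma}\label{powers}
For every $a\in A$ and every positive integer $t$,
\[a^{\circ t}=t\,U_{a}(t)a,\qquad \lambda_{a}^{t}=1+t\,U_{a}(t)L_{a}.\]
Moreover, if $ta=0$ then $tL_{a}=0$.
\end{lemma}
\begin{proof}
Since $L_{a}^{n}=0$, we have
\[1+\lambda_{a}+\cdots+\lambda_{a}^{t-1}=\sum_{j=1}^{n}\binom{t}{j}L_{a}^{j-1}=t\,U_{a}(t).\]
Applying this endomorphism to $a$ gives $a^{\circ t}$, and multiplying it by $L_{a}$ gives $\lambda_{a}^{t}-1$. If $ta=0$ then $a^{\circ t}=0$, so $U_{a}(t)\,tL_{a}=\lambda_{a}^{t}-1=0$. As $U_{a}(t)-1$ is nilpotent, $U_{a}(t)$ is invertible, and so $tL_{a}=0$.
\end{proof}

{\bf Notation.} From now on $m$ is a variable ranging over the {\em positive multiples of $p$}. For $k\geq 0$, the symbol $O(m^{k})$ stands for a function of $m$, with values in $A$ or in $E$, which can be written as a finite sum
\[m^{k}c_{k}+m^{k+1}c_{k+1}+\cdots\]
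with coefficients $c_{j}$ independent of $m$. Such functions are closed under sums and differences. Also $O(m^{k})O(m^{l})=O(m^{k+l})$, both for products in $E$ and for the action of $E$ on $A$. Because $p$ divides $m$, we have $O(m^{k})=0$ when $k\geq n$.

The coefficient $c_{k}$ need not be determined by the function, but the next lemma shows that $p^{k}c_{k}$ is. It uses the weighted sum from \cite{formula, passage}.

\begin{lemma}\label{average}
If $k\geq 1$ and $F(m)=m^{k}c+O(m^{k+1})$, then
\[\sum_{i=0}^{p-2}\xi^{-ik}F(\xi^{i}p)=(p-1)p^{k}c.\]
In particular, if $m^{k}c=O(m^{k+1})$ then $p^{k}c=0$.
\end{lemma}
\begin{proof}
A term $m^{j}c_{j}$ of $F$ contributes $s_{j}p^{j}c_{j}$ to the sum, where $s_{j}=\sum_{i=0}^{p-2}\xi^{i(j-k)}$. Clearly $s_{k}=p-1$. If $0<j-k<p-1$, then $\xi^{j-k}-1$ is prime to $p$ and
\[(\xi^{j-k}-1)s_{j}=\xi^{(p-1)(j-k)}-1\equiv 0\pmod{p^{p}},\]
so the contribution is zero. If $j-k\geq p-1$, then $j\geq p>n$ and $p^{j}c_{j}=0$. For the last assertion take $F=0$.
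\end{proof}

\section{The endomorphisms $X_{a}$}

In this section $f$ and $g$ are functions of $m$ with values in $A$, and $\lambda_{f}$ denotes the function $m\mapsto\lambda_{f(m)}$.

\begin{proposition}\label{key}
Suppose that $\lambda_{g}=1+O(m)$ and $f-g=O(m^{k})$, where $k\geq 1$. Then $\lambda_{f}-\lambda_{g}=O(m^{k})$.
\end{proposition}
\begin{proof}
We move $g$ to $f$ in finitely many steps. Suppose that at some stage $\lambda_{g}=1+O(m)$ and
\[f-g=m^{l}a+O(m^{l+1}),\qquad\text{where } l\geq k \text{ and } a\in A^{i}.\]
At the start this holds with $l=k$ and $i=1$. Replace $g$ by
\[g'=g\circ a^{\circ m^{l}}=g+\lambda_{g}(a^{\circ m^{l}}).\]
Lemma \ref{powers} with $t=m^{l}$ gives
\[\lambda_{g'}-\lambda_{g}=\lambda_{g}(\lambda_{a}^{m^{l}}-1)=O(m^{l}),\qquad g'-g=m^{l}U_{a}(0)a+O(m^{l+1}).\]
Hence $\lambda_{g'}=1+O(m)$ and
\[f-g'=m^{l}a'+O(m^{l+1}),\qquad\text{where } a'=a-U_{a}(0)a.\]
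Here $a'\in A^{i+1}$, since $a'$ is a linear combination of $L_{a}a, L_{a}^{2}a,\ldots$.

Because $A^{n+1}=0$, after at most $n$ such steps the difference becomes $O(m^{l+1})$, and we continue with $l+1$ in place of $l$. Once $l\geq n$ the difference is zero, so we have arrived at $f$. Each step changed $\lambda_{g}$ by $O(m^{k})$, and the result follows.
\end{proof}

Taking $f=ma$, $g=0$ and $k=1$, we see that for each $a\in A$ we can fix $X_{a}\in E$ such that
\begin{equation}\label{X}
\lambda_{ma}=1+mX_{a}+O(m^{2}).
\end{equation}
Consequently, for $a,b\in A$,
\begin{equation}\label{circ}
(ma)\circ(mb)=ma+m\lambda_{ma}(b)=m(a+b)+m^{2}X_{a}b+O(m^{3}).
\end{equation}

\begin{proposition}\label{identities}
Let $a,b\in A$ and $c=X_{a}b-X_{b}a$. Then
\[pX_{a+b}=p(X_{a}+X_{b}),\qquad p^{2}X_{c}=p^{2}(X_{a}X_{b}-X_{b}X_{a}).\]
\end{proposition}
\begin{proof}
Put $f=(ma)\circ(mb)$, so that $\lambda_{f}=\lambda_{ma}\lambda_{mb}$. We apply Proposition \ref{key} to two functions $g$; both satisfy $\lambda_{g}=1+O(m)$ by \eqref{X}.

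{\bf Part 1.} Let $g=m(a+b)$. By \eqref{circ} we have $f-g=O(m^{2})$, so
\[\lambda_{ma}\lambda_{mb}-\lambda_{m(a+b)}=O(m^{2}).\]
By \eqref{X} this says that $m(X_{a}+X_{b}-X_{a+b})=O(m^{2})$. Lemma \ref{average} gives the first identity.

{\bf Part 2.} Let $g=(mb)\circ(ma)\circ(m^{2}c)$. By \eqref{X} and \eqref{circ},
\[g=(mb)\circ(ma)+m^{2}\lambda_{mb}\lambda_{ma}(c)=m(a+b)+m^{2}(X_{b}a+c)+O(m^{3}).\]
Thus $f-g=O(m^{3})$, and so $\lambda_{ma}\lambda_{mb}=\lambda_{mb}\lambda_{ma}\lambda_{m^{2}c}+O(m^{3})$. Using \eqref{X} with $m^{2}$ in place of $m$, we obtain
\[\lambda_{ma}\lambda_{mb}-\lambda_{mb}\lambda_{ma}=\lambda_{mb}\lambda_{ma}(\lambda_{m^{2}c}-1)+O(m^{3})=m^{2}X_{c}+O(m^{3}).\]
The left-hand side equals
\[L_{ma}L_{mb}-L_{mb}L_{ma}=m^{2}(X_{a}X_{b}-X_{b}X_{a})+O(m^{3}).\]
Lemma \ref{average} gives the second identity.
\end{proof}

\section{The pullback and the operation $\odot$}

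Write $[x]$ for the class of $x\in A$ in the additive group $A/ann(p^{2})$. (Lemma \ref{powers} shows that $ann(p^{2})$ is an ideal of $A$, but we need only the additive quotient.) Following \cite{ShSm}, choose for each $u\in pA$ an element $\wp^{-1}(u)\in A$ with $p\,\wp^{-1}(u)=u$. Note that $px=py$ implies $[x]=[y]$, so the class $[\wp^{-1}(u)]$ does not depend on this choice.

\begin{lemma}\label{odot}
The rule $[x]\odot[y]=[\wp^{-1}((px)*y)]$ defines a binary operation on $A/ann(p^{2})$.
\end{lemma}
\begin{proof}
Setting $m=p$ in \eqref{X} gives $L_{px}=pY$ for some $Y\in E$. Hence $(px)*y\in pA$ and $[\wp^{-1}((px)*y)]=[Yy]$. For fixed $x$, this class depends only on $[y]$.

Now let $[x']=[x]$. Then $px'=(px)\circ c$, where $c=\lambda_{px}^{-1}(px'-px)$ satisfies $pc=0$. By Lemma \ref{powers} we have $pL_{c}=0$, and therefore
\[p^{2}\big(\wp^{-1}((px')*y)-\wp^{-1}((px)*y)\big)=p(\lambda_{px'}-\lambda_{px})y=p\lambda_{px}L_{c}y=0.\qedhere\]
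\end{proof}

\section{Main result}

For $p>n+1$ the following statement is the main theorem of \cite{ShSm}.

\begin{theorem}\label{main}
Let $A$ be a brace of cardinality $p^{n}$, where $p>n$ is a prime. Let $\xi=\gamma^{p^{p-1}}$ for a primitive root $\gamma$ modulo $p^{p}$, and let $\odot$ be as in Lemma \ref{odot}. For $x,y\in A$ put
\[[x]\bullet[y]=\sum_{i=0}^{p-2}\xi^{p-1-i}\big([\xi^{i}x]\odot[y]\big).\]
Then $(A/ann(p^{2}),+,\bullet)$ is a pre-Lie ring.
\end{theorem}
\begin{proof}
By Lemma \ref{average} applied to $F(m)=L_{mx}=mX_{x}+O(m^{2})$,
\[p\sum_{i=0}^{p-2}\xi^{p-1-i}\wp^{-1}((\xi^{i}px)*y)=\sum_{i=0}^{p-2}\xi^{-i}L_{\xi^{i}px}\,y=(p-1)pX_{x}y.\]
Consequently, for all $x,y\in A$,
\[[x]\bullet[y]=(p-1)[X_{x}y].\]
This is additive in $y$ because $X_{x}\in E$, and it is additive in $x$ by the first identity of Proposition \ref{identities}.

Let $x,y,z\in A$ and $c=X_{x}y-X_{y}x$. Then
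\begin{align*}
([x]\bullet[y]-[y]\bullet[x])\bullet[z]&=(p-1)^{2}[X_{c}z],\\
[x]\bullet([y]\bullet[z])-[y]\bullet([x]\bullet[z])&=(p-1)^{2}[(X_{x}X_{y}-X_{y}X_{x})z].
\end{align*}
The right-hand sides are equal by the second identity of Proposition \ref{identities}. This proves \eqref{prelie}.
\end{proof}

\begin{remark}
{\rm The cardinality of $A$ was used only to ensure that $A^{p}=0$ and $p^{p}A=0$. The proof applies to any brace, finite or not, with these two properties: let $j$ run up to $p-1$ in the definition of $U_{a}$, and use $O(m^{p})=0$ in place of $O(m^{n})=0$.}
\end{remark}

\end{document}
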